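\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Mtx}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

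\title{Quartic bounds for two-parameter persistence decomposition\\ via sparse linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The barcode of a one-parameter persistence module is its decomposition into indecomposables, and it can be computed in matrix multiplication time $O(n^\omega)$. In two parameters, minimal presentations can be computed equally fast, but the existing algorithms for decomposing them have run time bounds of $O(n^{2\omega+1})$ or worse.

We give a randomized algorithm that decomposes the homology of a one-critical bifiltration with $n$ simplices over a finite field in time $\tO(n^4)$. It decomposes a presentation of size $n$, in any number of parameters, in time $O(n^{4.26})$. Conversely, we show that every linear system with $N$ nonzero coefficients can be encoded in a two-parameter presentation of size only $N^{1/2+o(1)}$, which is decomposable if and only if the system is solvable. Therefore, even deciding whether a presentation is indecomposable takes time $n^{4-o(1)}$, unless Wiedemann's quadratic bound for sparse linear systems can be improved by a polynomial factor. The same bounds hold for the isomorphism problem.
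\end{abstract}

\section{Introduction}

\subparagraph*{Motivation}
The persistent homology of a filtration with $n$ simplices is a direct sum of interval modules. This decomposition, the barcode, can be computed in time $O(n^3)$ by matrix reduction \cite{ZC}, or in time $O(n^\omega)$, where $\omega$ is the exponent of matrix multiplication \cite{MMS}. Data with outliers or varying density call for a second filtration parameter \cite{CZ,BL}. A two-parameter persistence module still has an essentially unique decomposition into indecomposables, although the summands can be arbitrarily complicated. Computing it is the direct counterpart of computing a barcode, and it allows every additive invariant to be evaluated one summand at a time.

The computation is usually done in two steps. The first step turns a bifiltration into a minimal presentation. Lesnick and Wright \cite{LW} solved it in cubic time. Bauer, Lenzen and Lesnick \cite{BLL} carried the cohomological optimizations of one-parameter software over to this step, using the observation that a kernel can be recovered from its colimit and two total orders. Building on their work, Dey, Lavrenko and Mukherjee \cite{DLM} reached time $O(n^\omega)$.

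The second step decomposes the presentation, and it has remained much slower. Over a fixed finite field, general methods from computer algebra solve it in polynomial time \cite{CIK}. For a presentation with $n$ generators and relations of distinct grades, Dey and Xin \cite{DX} gave an algorithm with run time $O(n^{2\omega+1})$. Dey, Jendrysiak and Kerber \cite{DJK} admitted repeated grades at a cost exponential in their multiplicity, and obtained cubic time for interval-decomposable modules. Recently, Dey and Lavrenko \cite{DL} removed the exponential dependence, keeping a subroutine with the bound $O(n^{2\omega+1})$. This exponent is about $5.74$ with $\omega<2.372$, and it is at least $5$ whatever the value of $\omega$. It has been open how far it can be lowered, and in particular whether decomposition in two parameters can be as fast as in one.

\subparagraph*{Contributions}
We give upper bounds and conditional lower bounds that place the exponent at or close to $4$. Coefficients lie in a fixed finite field.

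We show that the homology of a one-critical bifiltration with $n$ simplices can be decomposed in time $\tO(n^4)$, without fast matrix multiplication. An arbitrary presentation of size $n$, in any number of parameters, can be decomposed in time $O(n^{4.26})$, which becomes $n^{4+o(1)}$ if $\omega=2$. No assumption on the grades is needed, and isomorphism can be decided in the same time; see Theorem~\ref{thm:upper}. Unlike the deterministic algorithms of \cite{DX,DJK,DL}, ours are Monte Carlo.

Our main result is a reduction in the opposite direction. We encode an arbitrary linear system with $N$ nonzero coefficients in a two-parameter presentation with only $N^{1/2+o(1)}$ generators and relations, all of distinct grades, such that the module is decomposable if and only if the system is solvable; see Theorem~\ref{thm:lower}. A cubic algorithm for decomposition would thus solve all sparse linear systems in time $N^{3/2+o(1)}$, and an algorithm in matrix multiplication time would solve them in time $O(N^{1.19})$. The best known bound is $\tO(N^2)$, which Wiedemann \cite{Wiedemann} obtained in 1986. If his exponent is optimal, then the exponent of decomposing presentations lies between $4$ and $4.26$, and it equals $4$ if $\omega=2$; see Corollary~\ref{cor:exponent}.

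A bifiltration with $n$ simplices is described by $\tO(n)$ bits, too few to store a general linear system of size $n^2$. For this kind of input we therefore reduce from another problem. We show that an algorithm with run time $O(n^{4-\varepsilon})$ would beat Wiedemann's method on the boundary matrices of Vietoris--Rips complexes in high dimensions; see Theorem~\ref{thm:rips}. Over $\Q$ there is also an unconditional bound: writing down generating cycles of the summands can require $\Omega(n^4)$ bits; see Proposition~\ref{prop:bits}.

Earlier reductions from sparse linear algebra to structured or topological problems \cite{EP,KZ,DKPZ} essentially preserve the dimension. Ours takes its square root. It does so by expressing entrywise products of matrices through few ordinary products, with the help of progression-free sets \cite{Behrend}; this device is borrowed from \cite{RS,CW}. The algorithms combine two known techniques, the splitting of algebras by random elements \cite{EG} and block Krylov methods \cite{Wiedemann,Coppersmith,Kaltofen95}. For bifiltrations, the additional ingredient is a sparse description of the endomorphisms of homology, which we derive from the description of kernels in \cite{BLL}.

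\section{Background}

\subsection{Persistence modules}
Let $k$ be a field. An \emph{$\ell$-parameter persistence module} is a functor $M$ from the poset $\Z^\ell$ to $k$-vector spaces. All modules are finitely generated. The module $F(z)$ equals $k$ at all grades $w\ge z$ and $0$ elsewhere, with identity maps between its nonzero components. Direct sums of such modules are \emph{free}. After choosing bases, a morphism $P\colon F_1\to F_0$ of free modules is the same as a \emph{graded matrix}: a matrix over $k$ whose rows and columns carry grades, such that $P_{ij}=0$ unless the grade of row $i$ is at most that of column $j$.

We call $P$ a \emph{presentation} of $\coker P$. Its \emph{size} is the total number of rows and columns. It is \emph{distinctly graded} if all these have different grades. It is \emph{minimal} if no nonzero entry has equal row and column grades and no column is a linear combination of other columns of smaller or equal grade. Every presentation is the direct sum of a minimal one and one with zero cokernel, and the minimal presentation of a module is unique up to isomorphism; see \cite{LW,BL}.

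A finite simplicial bifiltration $K_*$ is \emph{one-critical} if each simplex $\sigma$ has a grade $g(\sigma)=(g_x(\sigma),g_y(\sigma))$ such that $\sigma\in K_z$ exactly when $z\ge g(\sigma)$. Then the chain modules $C_d$ are free. Because there are two parameters, so are the cycle modules $Z_d$. Hence $C_{d+1}\to Z_d$ is a presentation of $H_d(K_*)$. If $K_*$ has $n$ simplices, this presentation has size at most $n$, and it can be computed together with a basis of $Z_d$ in time $O(n^3)$ \cite{LW}.

\subsection{Decompositions and idempotents}
The \emph{endomorphism algebra} of a presentation $P$ of size $n$ is
\[
\End(P)=\{(Q,R)\in\End(F_0)\times\End(F_1)\mid QP=PR\}.
\]
It acts faithfully on the $n$-dimensional space $\colim F_0\oplus\colim F_1$. Since free modules are projective, the algebra homomorphism $\End(P)\to\End(\coker P)$ is surjective.

A set of nonzero idempotents of a finite-dimensional algebra $\Lambda$ is \emph{complete} if they are pairwise orthogonal and sum to $1$. A nonzero idempotent $e$ is \emph{primitive} if it is not the sum of two nonzero orthogonal idempotents or, equivalently, if $e\Lambda e$ is local. A module is indecomposable if and only if its endomorphism algebra is local. To \emph{decompose} $P$ means to find graded changes of basis that make $P$ block diagonal, such that each block has indecomposable or zero cokernel. To decompose $H_d(K_*)$ means to decompose $C_{d+1}\to Z_d$.

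\begin{lemma}\label{lem:idempotents}
Let $E$ be a complete set of primitive idempotents of $\End(P)$. Then $P=\bigoplus_{e\in E}eP$, and each $eP$ has zero cokernel or is a minimal presentation of an indecomposable module. Given $E$, one can decompose $P$ with $O(n^4)$ operations.
\end{lemma}
\begin{proof}
The algebra $\End(eP)=e\End(P)e$ is local, so its quotient $\End(\coker eP)$ is local or zero. Since $eP$ has no proper summand, it is minimal if its cokernel is nonzero. It remains to find a basis of $eF$ for $F=F_0,F_1$. For each grade $z$, choose a maximal independent set of columns in the submatrix of $e$ whose rows and columns have grade $z$. By Nakayama's lemma, the corresponding columns of $e$, taken over all $z$, minimally generate the projective module $eF$ and hence form a basis. This takes $O(n^3)$ operations for each of the at most $n$ idempotents.
\end{proof}

The summands $eP$ with zero cokernel have the form $F(z)\to0$ or $F(z)\xrightarrow{\cong}F(z)$, so they are recognized immediately.

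\subsection{Computation with sparse and structured matrices}
In statements about run time, $k$ is a fixed finite field and grades are compared at unit cost. The notation $\tO$ hides polylogarithmic factors. \emph{With high probability} means with probability at least $1-n^{-c}$, for any prescribed constant $c$. Let $\omega_2$ be the exponent of multiplying an $n\times n$-matrix by an $n\times n^2$-matrix. It does not change when the three dimensions are permuted. We have $3\le\omega_2\le\omega+1$, and $\omega_2<3.252$ by \cite{LU}.

\begin{theorem}[\cite{Kaltofen94}; see also \cite{BJS}]\label{thm:hankel}
Let $H=(H_{i+j})_{0\le i,j<t}$ be a possibly singular block Hankel matrix with $s\times s$-blocks over a finite field $L$. There is a randomized algorithm that finds a solution of any solvable system $Hy=b$ with $\tO(s^3t)$ operations in $L$. It fails with probability at most $(st)^{O(1)}/|L|$.
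\end{theorem}

The cited papers treat Toeplitz-like matrices. A permutation of rows and columns turns $H$ into an $s\times s$ array of Toeplitz matrices, which has displacement rank at most $2s$.

The \emph{size} of a linear system is the total number of its equations, unknowns and nonzero coefficients. A system of size $N$ can be solved in randomized time $\tO(N^2)$ \cite{Wiedemann}. Our reductions are unconditional, and the following hypothesis turns the main one into a lower bound.

\begin{hypothesis}\label{hyp}
There is no $\varepsilon>0$ such that solvability of linear systems of size $N$ over $k$ can be decided with bounded error in time $O(N^{2-\varepsilon})$.
\end{hypothesis}

Bafna and Vyas \cite{BV} state the analogous conjecture for the rank of sparse real matrices. They also explain why bounds of this kind are unlikely to follow from the strong exponential time hypothesis.

\section{Decomposition computation}\label{sec:upper}
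In this section, we prove the following theorem.

\begin{theorem}\label{thm:upper}
There is a randomized algorithm that, with high probability, decomposes
\begin{enumerate}
\item a presentation of size $n$, in any number of parameters, in time $n^{\omega_2+1+o(1)}\le O(n^{4.26})$;
\item the module $H_d(K_*)$, for a one-critical bifiltration $K_*$ with $n$ simplices, in time $\tO(n^4)$.
\end{enumerate}
Within the same bounds, it sorts the summands into isomorphism classes and decides whether two modules given in this form are isomorphic.
\end{theorem}

We never compute a basis of $\End(P)$. We first show that $O(\log n)$ random elements of this algebra suffice, and then explain how to draw them.

\subsection{Splitting by random endomorphisms}
Let $\Lambda\subseteq\End_k(V)$ be a unital subalgebra, where $\dim V=n$. For an idempotent $e\in\Lambda$ and $a\in\Lambda$, the operator $eae$ acts on $eV$. This space is the direct sum of the primary components of $eae$, one for each irreducible factor $f\in k[x]$ of its characteristic polynomial. Let $e_f$ be the projection onto the component of $f$, extended by zero on $(1-e)V$. It is a polynomial in $eae$, evaluated in the algebra $e\Lambda e$, so it lies in $\Lambda$.

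Algorithm~\ref{alg:split} iterates this refinement. Eberly and Giesbrecht \cite{EG} showed that few random elements suffice to find primitive idempotents. We give a short proof of the version we need.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Refines a complete set of idempotents of $\Lambda\subseteq\End_k(V)$.}\label{alg:split}
\KwIn{A complete set $E$ of idempotents, for example $\{1\}$, and a number $T$ of rounds.}
\KwOut{A complete set of idempotents that refines $E$.}
\For{$i=1,\dots,T$}{
  draw $a\in\Lambda$ uniformly at random\;
  $E\gets\{e_f\mid e\in E,\ f\text{ an irreducible factor of the characteristic polynomial of }eae|_{eV}\}$\;
}
\Return{$E$}
\end{algorithm}

\begin{proposition}\label{prop:split}
The idempotents returned by Algorithm~\ref{alg:split} are all primitive with probability at least $1-n^2(47/48)^T$. Apart from drawing $a$, each round takes time $O(n^4)$.
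\end{proposition}
\begin{proof}
The characteristic polynomials in one round have total degree $n$. Hence the round consists of factoring them, which takes time $O(n^3)$ with Berlekamp's algorithm, and of $O(n)$ matrix operations of cubic cost.

Let $\len(e)$ be the number of terms in a decomposition of $e$ into orthogonal primitive idempotents. The number $\Phi=\sum_{e\in E}\len(e)(\len(e)-1)$ is at most $n^2$, and it vanishes exactly when all $e\in E$ are primitive. By Markov's inequality, it suffices to show that each round multiplies the expectation of $\Phi$ by at most $47/48$.

Fix $e\in E$. By Wedderburn's theorems, the quotient of $e\Lambda e$ by its radical is a product $\prod_j L_j^{m_j\times m_j}$ of matrix algebras over finite fields $L_j\supseteq k$. The length of an idempotent of $e\Lambda e$ is the sum of the ranks of its images in the factors. The images $a_j$ of $eae$ are independent and uniform. List the $m_j$ eigenvalues of each $a_j$, with multiplicity, in random order. This gives a list with $\len(e)$ positions, and $\len(e_f)$ is the number of its entries with minimal polynomial $f$ over $k$. It is therefore enough to prove that the entries at two given positions are non-conjugate over $k$ with probability at least $1/48$.

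Consider one factor $L^{m\times m}$, and let $q=|L|$. If $\chi\in L[x]$ is monic of degree $m$, the number of matrices similar to its companion matrix is
\[
\frac{|\mathrm{GL}_m(L)|}{|(L[x]/\chi)^\times|}\ \ge\ \frac{q^{m^2}}{4q^m}.
\]
Thus every $\chi$ occurs as the characteristic polynomial with at least a quarter of its probability under the uniform distribution. So we may assume that $\chi$ is uniform, provided we prove the bound $1/12$. Note that $[L:k]\le q/2$.

Suppose that only one of the two positions belongs to this factor. Condition on the minimal polynomial $f\in k[x]$ of the other entry. Over $L$, it has at most $[L:k]$ irreducible factors, and each divides $\chi$ with probability at most $1/q$. Hence $\chi$ is coprime to $f$ with probability at least $1/2$.

Now suppose that both positions belong to this factor. If $m=2$, at least $q(q-[L:k])/2\ge q^2/4$ of the $q^2$ polynomials $\chi$ have two non-conjugate roots in $L$. Let $m\ge3$. There are at least $q^i/(2i)$ monic irreducible polynomials of degree $i$ over $L$. So for $m/2<i<m$, the polynomial $\chi$ has an irreducible factor of degree $i$ with probability at least $1/(2i)$, and these events are disjoint. The roots of such a factor are not conjugate over $k$ to the other $m-i$ roots, since conjugates generate the same finite field and so have the same degree over $L$. The probability in question is therefore at least
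\[
\sum_{m/2<i<m}\frac1{2i}\cdot\frac{2i(m-i)}{m(m-1)}=\frac{1}{m(m-1)}\binom{\lceil m/2\rceil}{2}\ge\frac1{12}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:samples}
Given $O(\log n)$ independent uniform elements of $\End(P)$, one can decompose $P$ and sort the summands into isomorphism classes in time $\tO(n^4)$, with high probability.
\end{corollary}
\begin{proof}
The decomposition is given by Proposition~\ref{prop:split} and Lemma~\ref{lem:idempotents}. Let $e\neq e'$ be two of the primitive idempotents, with nonzero cokernels. By minimality, the cokernels are isomorphic if and only if $eP\cong e'P$. For uniform $a$, the morphisms $eae'\colon e'P\to eP$ and $e'ae\colon eP\to e'P$ are independent and uniform. We test whether both induce bijections between $eV$ and $e'V$, where $V=\colim F_0\oplus\colim F_1$.

If they do, their composites are non-nilpotent elements of local algebras and hence units, so $eP\cong e'P$. Conversely, if $eP\cong e'P$, the non-isomorphisms in either direction form a proper subspace, and the test succeeds with probability at least $1/4$. In a basis adapted to $V=\bigoplus eV$, the tests for all pairs take time $O(n^3)$. We repeat them $O(\log n)$ times.
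\end{proof}

\subsection{Drawing a random element of a kernel}
The next lemma is a form of the block Wiedemann method \cite{Coppersmith,Kaltofen95}, with diagonal preconditioners as in \cite{EK}. It applies to rectangular matrices after padding with zeros.

\begin{lemma}\label{lem:kernel}
Let $A\in k^{N\times N}$, let $1\le s\le N$, and let $c$ be a constant. One can draw a vector whose distribution has total variation distance at most $N^{-c}$ from the uniform distribution on $\ker A$. The algorithm works over an extension $L$ of $k$ of degree $O(\log N)$ and uses
\begin{itemize}
\item $O(N/s)$ products of $A$ or $A^T$ with an $N\times s$-matrix,
\item $O(N/s)$ products of an $s\times N$-matrix with an $N\times s$-matrix, and
\item $\tO(N^2+s^2N)$ further operations.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r=\rk A$ and $t=\lceil N/s\rceil$. Choose diagonal matrices $\Delta_1,\Delta_2\in L^{N\times N}$ and matrices $U,W\in L^{N\times s}$ uniformly at random, and put
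\[
B=\Delta_1A^T\Delta_2A,\qquad
\mathcal U=\begin{pmatrix}U^T\\ \vdots\\ U^TB^{t-1}\end{pmatrix},\qquad
\mathcal W=(W,\dots,B^{t-1}W),\qquad H=\mathcal UB\mathcal W.
\]
The matrix $H$ is block Hankel, with blocks $U^TB^{i+j+1}W$.

We first show that $\rk H=r$ if the random entries are replaced by indeterminates. Write $A=A_1A_2$, where $A_1$ has $r$ columns. By the Cauchy--Binet formula, $A_1^T\Delta_2A_1$ and $A_2\Delta_1A_2^T$ are invertible. Hence $\rk B^2=\rk B=r$, so $B$ is invertible on $\im B$.

Let $\lambda\ne0$ be an eigenvalue of $B$, and put $\eta_i=\lambda/(\Delta_1)_{ii}$. The $N-1$ ratios $\eta_1/\eta_i$ with $i>1$ are algebraically independent over $k(\Delta_2)$. Hence so are some $N-1$ of the $\eta_i$. The principal minor of $A^T\Delta_2A-\diag(\eta)$ on these indices is a polynomial in these $\eta_i$ with leading term $\pm\prod\eta_i$, so it is nonzero. Thus $B-\lambda=\Delta_1(A^T\Delta_2A-\diag(\eta))$ has corank one.

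Consequently, $B|_{\im B}$ has a cyclic vector $w$, and its dual has a cyclic vector, which is the restriction of some functional $u^T$. Substitute $W=(w,B^tw,\dots,B^{(s-1)t}w)$, and form $U$ in the same way from $u$ and $B^T$. Then $\im\mathcal W=\im B$, and $\mathcal U$ is injective on $\im B$. So $\rk H=r$.

We have shown that some $r\times r$-minor of $H$ is a nonzero polynomial in the random entries. Its degree is at most $4N^2$. By the Schwartz--Zippel lemma, the random matrix $H$ has rank $r$ with probability at least $1-4N^2/|L|$. In this case $\mathcal UB$ has rank $r$ too, so $\im H=\im\mathcal UB$ and $\ker\mathcal UB=L\otimes\ker A$.

Now draw $v\in L^N$ uniformly, and solve $Hy=\mathcal UBv$ by Theorem~\ref{thm:hankel}. Then $v-\mathcal Wy\in L\otimes\ker A$. The solver sees only the coset of $v$ modulo $L\otimes\ker A$. Conditioned on this coset and on all other random choices, $y$ is fixed and $v$ is uniform in the coset. Hence, unless the solver fails, $v-\mathcal Wy$ is uniform in $L\otimes\ker A$. Applying a fixed nonzero $k$-linear map $L\to k$ to each coordinate gives a uniform element of $\ker A$. The total failure probability is at most $N^{-c}$ if $|L|$ is a large enough power of $N$.

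The blocks of $H$ are obtained from $W,BW,\dots,B^{2t-1}W$. The vectors $\mathcal UBv$ and $\mathcal Wy$ need $O(t)$ more products with $B$ and $O(tsN)=O(N^2)$ further operations. The solver uses $\tO(s^2N)$ operations.
\end{proof}

\subsection{Endomorphisms from the colimit}
Let $K_*$ be a one-critical bifiltration, and let $P$ be the presentation $C_{d+1}\to Z_d$. The matrix of $P$ is dense in general. Nevertheless, $\End(P)$ can be described by equations that involve only the sparse boundary matrices $D_d$ and $D_{d+1}$.

Let $V_d=\colim C_d$ be the vector space spanned by the $d$-simplices, and let $Z=\ker D_d\subseteq V_d$. Let $V^{x\le a}\subseteq V_d$ be spanned by the simplices with $g_x(\sigma)\le a$. We call an endomorphism of $V_d$ \emph{$x$-filtered} if it preserves every $V^{x\le a}$. This just prescribes a set of zero entries in its matrix. We define $V^{y\le b}$ and \emph{$y$-filtered} analogously.

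\begin{lemma}\label{lem:sparse}
Consider the tuples $(X,Y,W,R)$ in which $X\in\End(V_d)$ is $x$-filtered, $Y\in\End(V_d)$ is $y$-filtered, $W\colon V_{d-1}\to V_d$ is linear, $R\in\End(C_{d+1})$, and
\begin{equation}\label{eq:sparse}
D_dX=0,\qquad X-Y=WD_d,\qquad XD_{d+1}=D_{d+1}R.
\end{equation}
Then $(X,Y,W,R)\mapsto(X|_Z,R)$ is a linear surjection from the space of these tuples onto $\End(P)$.
\end{lemma}
\begin{proof}
As in \cite[Section~3.3]{BLL}, the cycle module is recovered from its colimit $Z$ by
\[
(Z_d)_{(a,b)}=Z\cap V^{x\le a}\cap V^{y\le b}.
\]
An endomorphism of $Z_d$ is a linear map $Z\to Z$ that preserves all these subspaces. Taking $a$ or $b$ large, we see that this is equivalent to preserving all $Z\cap V^{x\le a}$ and all $Z\cap V^{y\le b}$.

Given a solution of \eqref{eq:sparse}, the map $X$ takes values in $Z$ and agrees with $Y$ on $Z$. So $X|_Z$ preserves both families of subspaces, and the third equation gives $(X|_Z,R)\in\End(P)$.

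Conversely, let $(Q,R)\in\End(P)$. Choose complements of $Z\cap V^{x\le a}$ in $V^{x\le a}$ that increase with $a$. The projection $\rho_x\colon V_d\to Z$ along their union is $x$-filtered. Define $\rho_y$ in the same way, and put $X=Q\rho_x$ and $Y=Q\rho_y$. These maps are filtered as required, and the first and third equations hold. Since $X-Y$ vanishes on $\ker D_d$, it factors through $D_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Corollary~\ref{cor:samples}, it suffices to draw $O(\log n)$ nearly uniform elements of $\End(P)$.

In case~1, we apply Lemma~\ref{lem:kernel} to $A\colon(Q,R)\mapsto QP-PR$, with $N=n^2$ and $s=n$. The transpose of $A$ sends $T$ to the pair $(TP^T,-P^TT)$, restricted to the entries that the grades allow. Applying $A$ or $A^T$ to $n$ vectors at once thus amounts to two matrix products whose three dimensions are at most $n$, $n$ and $n^2$. The second kind of product in Lemma~\ref{lem:kernel} has the same dimensions. There are $O(n)$ products, so one element is drawn in time $n^{\omega_2+1+o(1)}+\tO(n^4)$.

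In case~2, a simplex has at most $\log_2(n+1)$ vertices, so $D_d$ and $D_{d+1}$ have $\tO(n)$ nonzero entries. Hence \eqref{eq:sparse} is a linear system of size $\tO(n^2)$. Lemma~\ref{lem:kernel} with $s=1$ draws a solution in time $\tO(n^4)$. A linear surjection preserves uniform distributions, so Lemma~\ref{lem:sparse} yields an element of $\End(P)$ as required. We express it in the basis of $Z_d$ in time $O(n^3)$.

To compare two modules, we take the direct sum of their presentations or chain complexes and start Algorithm~\ref{alg:split} with the two canonical projections. By the Krull--Schmidt theorem, the modules are isomorphic if and only if each class of nonzero summands occurs equally often in both.
\end{proof}

\section{Lower bounds}
We now turn to the main result, whose proof occupies the next two subsections. The construction is valid over every field.

\begin{theorem}\label{thm:lower}
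Given a linear system of size $N$, one can construct in deterministic time $N^{1+o(1)}$ two distinctly graded minimal two-parameter presentations $P$ and $P'$ of size $\sqrt N\cdot2^{O(\sqrt{\log N})}$ such that the following are equivalent:
\begin{enumerate}
\item the system is solvable,
\item $\coker P$ is decomposable,
\item $\coker P\cong\coker P'$.
\end{enumerate}
In this case, a solution can be obtained from a decomposition of $P$ by a constant number of matrix products and inversions.
\end{theorem}

\begin{corollary}\label{cor:exponent}
Let $c\ge2$. If indecomposability or isomorphism of two-parameter modules, given by distinctly graded minimal presentations of size $n$, can be decided in time $O(n^c)$, then solvability of linear systems of size $N$ can be decided in time $N^{c/2+o(1)}$.

Under Hypothesis~\ref{hyp}, the optimal exponents of randomized algorithms for decomposition, indecomposability and isomorphism of presentations in $\ell\ge2$ parameters therefore lie in $[4,\omega_2+1]\subseteq[4,4.26]$. If moreover $\omega=2$, they are equal to $4$.
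\end{corollary}

The reduction passes through systems of matrix equations.

\begin{definition}
A \emph{Sylvester system} in unknown matrices $U_v$ is a finite set of equations
\[
\sum_{t\in T_e}A_tU_{v(t)}B_t=C_e,
\]
indexed by $e$, where the $T_e$ are disjoint nonempty sets of \emph{terms}. The matrices are nonempty and may be rectangular, and every unknown occurs in some term. The \emph{order} of the system is the total number of rows and columns of all $A_t$ and $B_t$. Its \emph{weight} is its order plus the number of nonzero entries of all $A_t$, $B_t$ and $C_e$.
\end{definition}

\subsection{From Sylvester systems to persistence modules}
That the splitting of a block triangular matrix is governed by a linear matrix equation goes back to Roth \cite{Roth}. Equations of this type are also the ones solved in \cite{DX}. We show that two parameters suffice to realize every Sylvester system in this way, and to rule out all other splittings.

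\begin{proposition}\label{prop:module}
Given a Sylvester system of order $n$ and weight $w$, one can construct in time $\tO(w)$ distinctly graded minimal two-parameter presentations $P$ and $P'$ of size $O(n)$ such that the following are equivalent: the system is solvable; $\coker P$ is decomposable; $\coker P\cong\coker P'$. They have $O(w)$ nonzero entries, each of which is $1$ or an entry of the system. A solution can be read off from any idempotent of $\End(P)$ other than $0$ and $1$.
\end{proposition}
\begin{proof}
We first bring the system into a normal form. Introduce unknowns $Y_v$ for $U_v$ and $X_t$ for $U_{v(t)}$. Introduce also an unknown $Y_e$ for the matrix obtained by stacking the $U_{v(t)}B_t$ with $t\in T_e$ on top of each other, and let $\pi_t$ be the matrix that selects the rows belonging to $t$. The solutions of the system correspond bijectively to those of
\begin{equation}\label{eq:blocks}
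Y_{v(t)}-X_t=0,\qquad \pi_tY_e-X_tB_t=0\quad(t\in T_e),\qquad \Bigl(\sum_{t\in T_e}A_t\pi_t\Bigr)Y_e=C_e.
\end{equation}
Let $X_e$ be the empty matrix with as many rows as $C_e$ and no columns. Let $X$ be block diagonal with blocks $X_t$ and $X_e$, and let $Y$ be block diagonal with blocks $Y_v$ and $Y_e$. The equations \eqref{eq:blocks} have the form $A_{ij}Y_j-X_iB_{ij}=C_{ij}$ for the distinct pairs $(i,j)=(t,v(t))$, $(t,e)$ and $(e,e)$. Setting all other blocks to zero, we obtain matrices $A$, $B$ and $C$ such that \eqref{eq:blocks} reads
\begin{equation}\label{eq:normal}
AY-XB=C.
\end{equation}
Because of the identity blocks and the blocks $\pi_t$, the matrix $A$ has no zero column and $B$ has no zero row. Append a column of ones to $A$ and a row of ones to $B$. Correspondingly, append a $1\times0$-block to $Y$ and a $0\times1$-block to $X$; these add a zero row and a zero column. Equation~\eqref{eq:normal} does not change. Now the nonzero entries of $A$ define a connected bipartite graph on its rows and columns, and the same holds for $B$. We put
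\[
P=\begin{pmatrix}A&C\\0&B\end{pmatrix},\qquad P'=\begin{pmatrix}A&0\\0&B\end{pmatrix}.
\]

Next we assign grades, which are the same for both matrices. Let $\nu$ be the size of $P$. The rows of $A$ correspond to the rows of $X$, and the rows of $B$ correspond to the columns of $X$. So each row of $P$ belongs to one block of $X$. Number these blocks by integers. If the $\rho$th row of $P$ belongs to block $i$, put $u=3\nu i+\rho$, and give this row the grade
\[
(u,-u)\ \text{ if it is a row of $A$},\qquad (u+\nu,-u+\nu)\ \text{ if it is a row of $B$}.
\]
The rows of $A$ are pairwise incomparable, and so are the rows of $B$. A row of $A$ lies below a row of $B$ if and only if their values of $u$ differ by at most $\nu$, that is, if and only if they belong to the same block. We grade the columns in the same way, using the blocks of $Y$, and translate their grades so that they exceed all row grades.

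Both presentations are distinctly graded. Their cokernels are nonzero, since no relation is present at the grade of a generator. They are also minimal. Indeed, a column in the left part is nonzero and has no other column below it. A column in the right part has a $1$ in the appended row, where all columns below it vanish.

By the choice of grades, the endomorphisms of $F_0$ and $F_1$ are the matrices
\[
Q=\begin{pmatrix}\Delta_1&X\\0&\Delta_2\end{pmatrix}\quad\text{and}\quad R=\begin{pmatrix}\Delta_3&Y\\0&\Delta_4\end{pmatrix},
\]
where the $\Delta_i$ are diagonal and $X,Y$ are block diagonal as above. The equation $QP=PR$ says that $\Delta_1A=A\Delta_3$, $\Delta_2B=B\Delta_4$ and $\Delta_1C+XB=AY+C\Delta_4$. By connectedness, the first two equations hold if and only if $\Delta_1$ and $\Delta_3$ are the same scalar $\lambda$, and $\Delta_2$ and $\Delta_4$ are the same scalar $\mu$. So $\End(P)$ consists of the tuples $(\lambda,\mu,X,Y)$ with
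\begin{equation}\label{eq:end}
AY-XB=(\lambda-\mu)C.
\end{equation}
An element with $\lambda=\mu$ is a scalar plus a nilpotent. An element with $\lambda\ne\mu$ gives a solution of \eqref{eq:normal} after division by $\lambda-\mu$. In particular, every idempotent other than $0$ and $1$ gives a solution.

If \eqref{eq:normal} is unsolvable, then $\End(P)$ is therefore local, and so is its quotient $\End(\coker P)$. Thus $\coker P$ is indecomposable, whereas $\coker P'$ is the direct sum of the nonzero modules $\coker A$ and $\coker B$. If $(X,Y)$ solves \eqref{eq:normal}, then $\Mtx{1&X\\0&1}P=P'\Mtx{1&Y\\0&1}$, so $\coker P\cong\coker P'$ is decomposable.
\end{proof}

\subsection{From sparse linear systems to Sylvester systems}
We store a vector with $m^2$ entries as an $m\times m$-matrix $U$. Our aim is to apply an arbitrary sparse linear map to this vector using only $m^{o(1)}$ matrix products and sums.

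Let $q\ge3$ be odd, let $h\ge1$, and put $G=(\Z/q)^h$ and $m=q^h$. We index rows and columns by $G$. A \emph{program of length $r$} is a sequence $U_0=U,U_1,\dots,U_r$ in which each $U_i$ with $i\ge1$ is defined by an instruction
\[
U_i=AU_jB\qquad\text{or}\qquad U_i=U_j+U_{j'},
\]
where $j,j'<i$ and the matrices $A,B\in k^{G\times G}$ do not depend on $U$. A linear operator on $k^{G\times G}$ has \emph{cost} at most $r$ if it equals $U\mapsto U_r$ for such a program. Cost is subadditive under composition, and adding two operators takes one further instruction. For a permutation $\pi$ of $G\times G$, let $[\pi]$ be the operator that moves the entry at each position $\gamma$ to the position $\pi(\gamma)$.

\begin{lemma}\label{lem:shear}
For $j\in\{1,2\}$, the map $\pi_j(g,s)=(g+js,g)$ is a permutation of $G\times G$, and $[\pi_j]$ and $[\pi_j^{-1}]$ have cost $O(hq)$.
\end{lemma}
\begin{proof}
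Let $T_i$ be the permutation matrix that adds $1$ to the $i$th coordinate of $G$. Let $\Pi_{i,a}$ be the diagonal projection onto the indices $s$ with $s_i=a$. The operator $U\mapsto\sum_{a\in\Z/q}T_i^aU\Pi_{i,a}$ adds the $i$th coordinate of the column index to that of the row index. Composing over all $i$ shows that the shear $(g,s)\mapsto(g+s,s)$ has cost $O(hq)$. The same argument applies to $(g,s)\mapsto(g,g+s)$ and to the inverses of both shears. Now $\pi_j$ is the composite
\[
(g,s)\mapsto(g,js)\mapsto(g+js,js)\mapsto(g+js,-js)\mapsto(g+js,g).
\]
The second and fourth steps are shears. The first and third steps permute the columns, because $q$ is odd, so they have cost $1$.
\end{proof}

The next lemma is the central step. We write $c\circ U$ for the entrywise product of matrices.

\begin{lemma}\label{lem:hadamard}
For every $c\in k^{G\times G}$, the operator $U\mapsto c\circ U$ has cost $O(2^hh^2q^3)$.
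\end{lemma}
\begin{proof}
Call $S\subseteq G$ \emph{progression-free} if $s'+s''=2s$ with $s,s',s''\in S$ implies $s'=s''=s$. For such a set, let $\Pi_S$ be the diagonal projection onto $S$. Define $H_S\in k^{G\times G}$ by
\[
(H_S)_{g+2s,\,g+s}=c_{g,s}\qquad(g\in G,\ s\in S),
\]
with all other entries zero. Thus $(H_S)_{a,b}$ vanishes unless $a-b\in S$. The matrix $U'=[\pi_1](U\Pi_S)$ has the entries $U'_{g+s',g}=U_{g,s'}$ for $s'\in S$ and is zero elsewhere. For $g\in G$ and $s\in S$, we get
\[
(H_SU')_{g+2s,\,g}=\sum_{s'\in S}(H_S)_{g+2s,\,g+s'}\,U_{g,s'}=c_{g,s}U_{g,s},
\]
because a nonzero term requires $2s-s'\in S$ and hence $s'=s$. In other words,
\begin{equation}\label{eq:hadamard}
(c\circ U)\,\Pi_S=\Bigl([\pi_2^{-1}]\bigl(H_S\cdot[\pi_1](U\Pi_S)\bigr)\Bigr)\Pi_S.
\end{equation}
By Lemma~\ref{lem:shear}, the right-hand side has cost $O(hq)$.

We now partition $G$ into progression-free sets, following Behrend \cite{Behrend}. Represent the coordinates of $s\in G$ by integers $0\le s_i<q$. Color $s$ by the vector $(\lfloor2s_i/q\rfloor)_i\in\{0,1\}^h$ together with the integer $\sum_is_i^2$. There are at most $2^hhq^2$ colors. Suppose that $s,s',s''$ have the same color and $s'+s''=2s$ in $G$. Each integer $(s'_i-s_i)+(s''_i-s_i)$ is divisible by $q$ and has absolute value less than $q$, so it vanishes. Hence $s$ is the midpoint of $s'$ and $s''$ in Euclidean space. The three points lie on a sphere, so they coincide. Summing \eqref{eq:hadamard} over the color classes proves the lemma.
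\end{proof}

\begin{lemma}\label{lem:routing}
For every permutation $\pi$ of $G\times G$, the operator $[\pi]$ has cost $O(2^hh^3q^4)$.
\end{lemma}
\begin{proof}
We use the classical routing argument of \cite{Benes}. Write $G\times G=(\Z/q)^{2h}=\Z/q\times\Omega$. Form a bipartite multigraph on two copies of $\Omega$ that has, for every position $\gamma$, an edge from the $\Omega$-component of $\gamma$ to that of $\pi(\gamma)$. It is $q$-regular, so by K\H{o}nig's theorem it has a proper edge coloring with colors in $\Z/q$.

We move $\gamma$ to $\pi(\gamma)$ in three steps: we replace the first coordinate by the color of $\gamma$, then replace the $\Omega$-component by that of $\pi(\gamma)$, and finally correct the first coordinate. Since every color class is a perfect matching, each step is a permutation. The middle step preserves the first coordinate, and we treat its $q$ slices recursively and simultaneously. This writes $\pi$ as a product of $4h-1$ permutations, each of which changes only one fixed coordinate.

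The operator of such a permutation is $U\mapsto\sum_{a\in\Z/q}[\tau_a](c_a\circ U)$. Here $\tau_a$ adds $a$ to the coordinate in question, and $c_a$ is the indicator of the positions on which the permutation agrees with $\tau_a$. Each $[\tau_a]$ permutes rows or columns, so it has cost $1$. The claim follows from Lemma~\ref{lem:hadamard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Replace each unknown of the linear system by one copy for each of its occurrences, and link consecutive copies by equations. Then break up long equations by introducing unknowns for partial sums. This gives an equivalent system with at most $N'=O(N)$ equations and unknowns, whose matrix has at most three nonzero entries in each row and each column.

Let $h\ge1$ be minimal with $(2^h+1)^{2h}\ge N'$, and put $q=2^h+1$. By minimality, $2^{(h-1)^2}\le\sqrt{N'}$. Hence
\[
h=O(\sqrt{\log N})\qquad\text{and}\qquad m=q^h\le2^{h(h+1)}\le2^{3h}\sqrt{N'}.
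\]
After padding with zeros, the system reads $\Psi(U)=b$, where $U,b\in k^{G\times G}$.

Each nonzero entry of the $m^2\times m^2$-matrix of $\Psi$ shares its row or column with at most four others. A greedy coloring therefore writes $\Psi$ as a sum of five matrices with at most one nonzero entry in each row and column. Each of these is an operator of the form $U\mapsto[\pi](c\circ U)$. By Lemmas~\ref{lem:hadamard} and~\ref{lem:routing}, $\Psi$ is computed by a program of length $r=2^{O(h)}$. The edge colorings can be found in nearly linear time \cite{Alon}, and all other steps are explicit. So the program can be written down in time $\tO(rm^2)=N^{1+o(1)}$.

Regard $U_0,\dots,U_r$ as unknowns and the instructions as equations, and add the equation $U_r=b$. This is a Sylvester system of order $O(rm)=\sqrt N\cdot2^{O(\sqrt{\log N})}$. Its solutions correspond bijectively to those of $\Psi(U_0)=b$, and Proposition~\ref{prop:module} gives $P$ and $P'$. Given a decomposition of $P$ with at least two blocks, conjugating the projection onto one block by the changes of basis yields an idempotent other than $0$ and $1$, and hence a solution.
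\end{proof}

\subsection{Lower bounds for bifiltrations}
Proposition~\ref{prop:module} preserves sparsity, so it also produces hard bifiltrations. We use the standard realization of a presentation by a cell complex; cf.~\cite{CZ}.

\begin{lemma}\label{lem:realize}
Let $P$ be a two-parameter presentation of size $n$ without zero columns, whose entries are given by integers. There is a one-critical bifiltration $K_*$ with $O(n+\sum_{i,j}|P_{ij}|)$ simplices and $H_1(K_*)\cong\coker P$. It can be constructed in time linear in this bound.
\end{lemma}
\begin{proof}
Start with a vertex whose grade lies below all grades of $P$. For each row, add a circle with three edges through this vertex, at the grade of the row. For column $j$, consider the closed edge path that runs $P_{ij}$ times around the $i$th circle, for each $i$ in turn. At the grade of the column, join this path by a triangulated annulus to a new circle of the same length, and add a cone over the new circle. This attaches a disc along the path, and $P$ is the cellular boundary map in degree $2$.
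\end{proof}

Consider the problem of deciding whether a given $d$-cycle bounds in the Vietoris--Rips complex of $p$ points at a given scale, for fixed $d$. This complex is the clique complex of a graph. Wiedemann's algorithm, applied to its boundary matrix, takes time $p^{2d+O(1)}$. We know of no method that lowers the leading term $2d$ in the worst case, even for cycles of bounded size.

\begin{theorem}\label{thm:rips}
Let $k$ be a finite prime field, and fix $d\ge1$. Given a graph on $p$ vertices and a $d$-cycle $z$ with $O(p^{\lceil d/2\rceil+2})$ simplices in its clique complex, one can construct a one-critical bifiltration $K_*$ with $O(p^{\lceil d/2\rceil+2})$ simplices such that $H_1(K_*)$ is decomposable if and only if $z$ is a boundary. The construction takes time $\tO(p^{\lceil d/2\rceil+2})$.

In particular, if $0<\varepsilon\le2$ and the bound in Theorem~\ref{thm:upper}(2) can be improved to $O(n^{4-\varepsilon})$, then one can decide whether $z$ bounds in time $O(p^{(2-\varepsilon/2)d+10})$.
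\end{theorem}
\begin{proof}
Let $[p]$ be the vertex set, and put $a=\lceil d/2\rceil+1$ and $b=d+2-a$, so that $1\le b\le a$. We regard a function on $[p]^{d+2}$ as a matrix $U$ with rows indexed by $[p]^a$ and columns indexed by $[p]^b$. The $(d+1)$-chains are the functions supported on increasing tuples $(v_1,\dots,v_{d+2})$ that form cliques.

For $i<j$, consider the operator that keeps the entries of $U$ for which $(v_i,v_j)$ is not an edge with $v_i<v_j$, and sets the others to zero. Once the value of $v_i$ is fixed, this is a condition on $v_j$ alone. So the operator is a sum of $p$ terms $AUB$ with diagonal $A$ and $B$. The matrix $U$ is a chain if and only if all these operators annihilate it.

We regard functions on $[p]^{d+1}$ as matrices indexed by $[p]^a\times[p]^{b-1}$. The boundary operator $\partial$ is the alternating sum of the linear maps that delete the $i$th vertex of a tuple. For $i>a$, this map has the form $U\mapsto UB$. For $i\le a$, it has the form $U\mapsto\sum_{v\in[p]}A_vUB_v$. Here $A_v$ deletes the $i$th vertex of the row index and appends $v$, while $B_v$ selects the column indices that start with $v$ and deletes this vertex. All these matrices have at most $p^a$ nonzero entries.

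Hence the chains $U$ with $\partial U=z$ are the solutions of a Sylvester system of weight $O(p^{a+1})$. Proposition~\ref{prop:module} and Lemma~\ref{lem:realize} give $K_*$. The last claim follows from $(4-\varepsilon)(\lceil d/2\rceil+2)\le(2-\varepsilon/2)d+10$.
\end{proof}

Over $\Q$, the length of the output gives a bound that needs no hypothesis.

\begin{proposition}\label{prop:bits}
Let $k=\Q$. For every $n$, there is a one-critical bifiltration $K_*$ with $O(n)$ simplices such that $H_1(K_*)$ is, in a unique way, the direct sum of two indecomposable submodules. Any lists of homogeneous cycles that generate these submodules have $\Omega(n^4)$ bits in total, if coefficients are written as fractions of binary integers.
\end{proposition}
\begin{proof}
Let $\epsilon_0,\dots,\epsilon_{n-1}$ be the standard basis of $\Q^n$. Let $S$ be the shift with $S\epsilon_i=\epsilon_{i+1}$ for $i<n-1$ and $S\epsilon_{n-1}=0$. Consider the following equations for a single unknown $U=\Mtx{U'\\U''}\in\Q^{2n\times n}$:
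\[
U'-2SU'-2\epsilon_0\epsilon_{n-1}^TU'S^T=\epsilon_0\epsilon_0^T,\qquad U''-SU''=\epsilon_0(1,\dots,1).
\]
This is a Sylvester system of weight $O(n)$, with the unique solution $U'_{ij}=2^{i+nj}$ and $U''_{ij}=1$. Let $P$ and $K_*$ be given by Proposition~\ref{prop:module} and Lemma~\ref{lem:realize}.

Equation~\eqref{eq:normal} has a unique solution $(X,Y)$, and $U$ is one of the blocks of $X$. By \eqref{eq:end}, we have $\End(P)\cong\Q\times\Q$. So the decomposable module $\coker P$ has a unique decomposition, with two summands. One of them, $M$, is the image of $\Mtx{0&-X\\0&1}$.

Let $z$ be the grade of the row of $B$ that corresponds to the $j$th column of this block $U$. Then $M$ vanishes at all grades strictly below $z$, and $M_z$ is spanned by the corresponding column of $\Mtx{-X\\1}$. Since $K_z$ is a graph, every generating list for $M$ contains a cycle of grade $z$ whose coefficients include, up to sign, the entries of the $j$th column of $\gamma U$ for some $\gamma\ne0$. The $2$-adic valuations of $\gamma U'_{ij}$ and $\gamma U''_{ij}$ differ by at least $nj$, so these two numbers together have at least $nj$ bits. Summing over $i$ and $j$ gives $n^3(n-1)/2$ bits.
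\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Alon} N.~Alon. A simple algorithm for edge-coloring bipartite multigraphs. \emph{Inform. Process. Lett.} 85, 2003.

\bibitem{BV} M.~Bafna and N.~Vyas. Optimal fine-grained hardness of approximation of linear equations. In \emph{ICALP}, 2021. arXiv:2106.13210.

\bibitem{BLL} U.~Bauer, F.~Lenzen, and M.~Lesnick. Efficient two-parameter persistence computation via cohomology. In \emph{SoCG}, 2023. arXiv:2303.11193.

\bibitem{Behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.

\bibitem{Benes} V.~E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem{BJS} A.~Bostan, C.-P. Jeannerod, and \'E.~Schost. Solving structured linear systems with large displacement rank. \emph{Theoret. Comput. Sci.} 407:155--181, 2008.

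\bibitem{BL} M.~B. Botnan and M.~Lesnick. An introduction to multiparameter persistence. arXiv:2203.14289, 2022.

\bibitem{CZ} G.~Carlsson and A.~Zomorodian. The theory of multidimensional persistence. \emph{Discrete Comput. Geom.} 42, 2009.

\bibitem{CIK} A.~Chistov, G.~Ivanyos, and M.~Karpinski. Polynomial time algorithms for modules over finite dimensional algebras. In \emph{ISSAC}, 1997.

\bibitem{Coppersmith} D.~Coppersmith. Solving homogeneous linear equations over $GF(2)$ via block Wiedemann algorithm. \emph{Math. Comp.} 62, 1994.

\bibitem{CW} D.~Coppersmith and S.~Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.} 9, 1990.

\bibitem{DJK} T.~K. Dey, J.~Jendrysiak, and M.~Kerber. Decomposing multiparameter persistence modules. In \emph{SoCG}, 2025. arXiv:2504.08119.

\bibitem{DL} T.~K. Dey and M.~Lavrenko. Decomposing persistence modules efficiently in theory and practice. arXiv:2612.00575, 2026.

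\bibitem{DLM} T.~K. Dey, M.~Lavrenko, and S.~Mukherjee. An optimal algorithm for computing minimal homology presentation and resolution in 2-parameter. arXiv:2612.05934, 2026.

\bibitem{DX} T.~K. Dey and C.~Xin. Generalized persistence algorithm for decomposing multiparameter persistence modules. \emph{J. Appl. Comput. Topol.} 6, 2022.

\bibitem{DKPZ} M.~Ding, R.~Kyng, M.~Probst Gutenberg, and P.~Zhang. Hardness results for Laplacians of simplicial complexes via sparse-linear equation complete gadgets. arXiv:2202.05011, 2022.

\bibitem{EG} W.~Eberly and M.~Giesbrecht. Efficient decomposition of associative algebras over finite fields. \emph{J. Symbolic Comput.} 29, 2000.

\bibitem{EK} W.~Eberly and E.~Kaltofen. On randomized Lanczos algorithms. In \emph{ISSAC}, 1997.

\bibitem{EP} H.~Edelsbrunner and S.~Parsa. On the computational complexity of Betti numbers: reductions from matrix rank. In \emph{SODA}, 2014.

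\bibitem{Kaltofen94} E.~Kaltofen. Asymptotically fast solution of Toeplitz-like singular linear systems. In \emph{ISSAC}, 1994.

\bibitem{Kaltofen95} E.~Kaltofen. Analysis of Coppersmith's block Wiedemann algorithm for the parallel solution of sparse linear systems. \emph{Math. Comp.} 64, 1995.

\bibitem{KZ} R.~Kyng and P.~Zhang. Hardness results for structured linear systems. In \emph{FOCS}, 2017. arXiv:1705.02944.

\bibitem{LU} F.~Le Gall and F.~Urrutia. Improved rectangular matrix multiplication using powers of the Coppersmith--Winograd tensor. In \emph{SODA}, 2018.

\bibitem{LW} M.~Lesnick and M.~Wright. Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent homology. \emph{SIAM J. Appl. Algebra Geom.} 6:267--298, 2022.

\bibitem{MMS} N.~Milosavljevi\'c, D.~Morozov, and P.~\v{S}kraba. Zigzag persistent homology in matrix multiplication time. In \emph{SoCG}, 2011.

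\bibitem{Roth} W.~E. Roth. The equations $AX-YB=C$ and $AX-XB=C$ in matrices. \emph{Proc. Amer. Math. Soc.} 3, 1952.

\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}. North-Holland, 1978.

\bibitem{Wiedemann} D.~H. Wiedemann. Solving sparse linear equations over finite fields. \emph{IEEE Trans. Inform. Theory} 32, 1986.

\bibitem{ZC} A.~Zomorodian and G.~Carlsson. Computing persistent homology. \emph{Discrete Comput. Geom.} 33, 2005.

\end{thebibliography}

\appendix
\section{Further remarks}

\begin{remark}[Function-Rips bifiltrations]
The bifiltration in Theorem~\ref{thm:rips} can be taken to be a function-Rips bifiltration with a scale threshold. Translate the grades of $K_*$ so that $0\le g_y<y_0$ for some $y_0$. Take the simplices of $K_*$ as points, with the function $g_x$. Give $\sigma\subsetneq\tau$ the distance $y_0+g_y(\tau)$, and give incomparable simplices the distance $2y_0$. All nonzero distances lie in $[y_0,2y_0]$, so this is a metric. For $y<y_0$, the complex at function value $x$ and scale $y_0+y$ is, up to isolated vertices, the barycentric subdivision of $K_{(x,y)}$. Cutting off the scale at $2y_0-1$ thus preserves $H_1$ up to a shift. Since $K_*$ has dimension two, the number of simplices grows only by a constant factor.
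\end{remark}

\begin{remark}[Classical matrix problems]
Under Hypothesis~\ref{hyp}, neither of the following problems on matrices with at most $n$ rows and columns can be solved in time $O(n^{4-\varepsilon})$ for any $\varepsilon>0$: deciding whether a single equation $\sum_{i=1}^3A_iZB_i=C$ is solvable, and deciding whether two pairs of square matrices are simultaneously similar.

To see this, start from the equation \eqref{eq:normal} obtained in the proof of Theorem~\ref{thm:lower}. The matrix $Z_0=\diag(X,Y)$ has $r=N^{o(1)}$ diagonal blocks. With $T_0=\Mtx{0&A\\0&0}$, $T_0'=\Mtx{0&B\\0&0}$ and $C_0=\Mtx{0&C\\0&0}$, equation \eqref{eq:normal} reads $T_0Z_0-Z_0T_0'=C_0$. The block structure of $Z_0$ is expressed by $T_iZ_0=Z_0T_i'$ for $1\le i\le r$, where $T_i$ and $T_i'$ project onto the rows and the columns of the $i$th block. Put $T=\diag(T_0,\dots,T_r)$, $T'=\diag(T'_0,\dots,T'_r)$ and $\hat C=\diag(C_0,0,\dots,0)$. Let $J$ and $J'$ be the nilpotent block shifts of the same formats as $T$ and $T'$, and consider
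\[
JZ-ZJ'=0,\qquad TZ-ZT'=\hat C.
\]
The first equation forces the $r+1$ diagonal blocks of $Z$ to be equal, and the second then says that their common value solves the equations for $Z_0$. Conversely, every solution $Z_0$ gives the solution $Z=\diag(Z_0,\dots,Z_0)$. All matrices have $N^{1/2+o(1)}$ rows and columns. Stacking the two equations gives the three-term equation
\[
\Mtx{J\\T}Z-\Mtx{1\\0}ZJ'-\Mtx{0\\1}ZT'=\Mtx{0\\\hat C}.
\]

For the second problem, regard pairs of matrices as modules over the free algebra on two generators. The pair $\bigl(\Mtx{J&0\\0&J'},\Mtx{T&\hat C\\0&T'}\bigr)$ is an extension $E$ of $M'=(J',T')$ by $M=(J,T)$, and it splits exactly when the two equations are solvable. This in turn is equivalent to $E\cong M\oplus M'$. Indeed, given such an isomorphism, counting dimensions in the exact sequence $0\to\Hom(M',M)\to\Hom(M',E)\to\End(M')$ shows that the last map is surjective.
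\end{remark}

\end{document}
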